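\documentclass[12pt]{iopart}
\usepackage{iopams}

\def\gm{\gamma}
\def\asb{{\bar\alpha_s}}
\def\eps{\epsilon}
\def\tb{\langle t\rangle}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cA{{\cal A}}
\def\done{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Low x and the infra-red: one parameter survives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infra-red sensitivity of BFKL evolution with a running coupling is studied once the evolution is unitarised by the Balitsky--Kovchegov equation. For a homogeneous target and a wide class of positive kernels, it is proved that changing the infra-red regularization or the target only shifts the rapidity $Y$ by a constant. The remainder is $\Or(\exp(-cY^{1/6}))$, which is beyond all orders in $1/Y$. At the saturation front the exponent is given explicitly by the first two zeros of the Airy function.
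\end{abstract}

\section{Introduction}

A small colour dipole which is boosted to a large rapidity $Y=\ln 1/x$ develops a cascade of further dipoles \cite{dipole}, and their mean number obeys the BFKL equation \cite{bfkl}. Some of these dipoles are large. The coupling grows with size, so the large ones multiply fastest, and sooner or later they dominate. The energy dependence of a hard process is then set by distances at which the kernel is unknown.

Unitarity changes this picture. A dipole which is already certain to interact gains nothing by multiplying. The target is black to all dipoles larger than $1/Q_s(Y)$, and the saturation scale $Q_s$ moves away from the infra-red as the energy rises. Non-perturbative physics can therefore act only for a limited time. During that time, however, it changes a whole function of the dipole size, and the subsequent evolution amplifies small disturbances exponentially.

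In this paper I show that a single number survives from this function, namely the origin of rapidity. Section 2 describes what was known. Section 3 states the result and proves it.

\section{Issues in the infra-red}

The problem was set out by McDermott \cite{mcd} in his review of the next-to-leading corrections \cite{fl} to the BFKL equation. Armesto, Bartels and Braun \cite{abb} had found that the running coupling term makes the spectrum unbounded, so that a regularization is required. McDermott asked whether its form controls the energy dependence, or whether it can be absorbed into boundary conditions.

For the linear equation the answer is unfavourable. Ciafaloni \etal \cite{ccss} showed that the gluon Green function tunnels to a Pomeron whose intercept depends on the regulator, and that this persists after collinear resummation. Levin, Lipatov and Siddikov \cite{lls} found the same sensitivity with massive gluons.

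\subsection{Saturation}

The Balitsky--Kovchegov (BK) equation \cite{bk} behaves better. Golec-Biernat, Motyka and Sta\'sto \cite{gms} saw numerically that it suppresses diffusion into the infra-red, and Gardi \etal \cite{gardi} used renormalons to estimate the power corrections to its kernel. The leading growth $\ln Q_s^2\propto Y^{1/2}$ goes back to \cite{glr}. Mueller and Triantafyllopoulos \cite{mt} modelled saturation by an absorbing wall and obtained a correction of order $Y^{1/6}$ from the first zero of the Airy function (see also \cite{mp}). Mueller \cite{mueller} argued that the dependence on the target falls like $Y^{-1/2}$, in agreement with numerical solutions \cite{aamsw}.

The most precise result that I know of is due to Beuf \cite{beuf}. He derived five terms of $\ln Q_s^2$, down to $Y^{-1/3}$, which do not depend on the initial condition, and noted that a translation of $Y$ changes the next one. This leaves open how many unknown parameters enter from order $Y^{-1/2}$ onwards. The derivation uses matched asymptotic expansions, and he points out that there is no mathematical proof of universality when the coupling runs. Rigorous Airy corrections are known for a related problem, the Fisher--KPP equation with a time-dependent diffusion constant \cite{nrr,mz}.

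The theorem below shows that no parameter other than the translation appears at any order. It applies to the whole amplitude, it allows the regulator to change along with the target, and it treats the integral equation itself, with no diffusion approximation or absorbing wall. It also gives a proof of the two-term formula of \cite{mt,mp}.

\section{Unitarised BFKL with a running coupling}

We begin with the equation. A dipole of size $r$ emits a gluon at ${\bf x}$ and splits into two dipoles, labelled so that $r_1\le r_2$. Put
\[
t=\ln\frac{1}{r^2\Lambda^2},\qquad s_i=\ln\frac{r^2}{r_i^2},\qquad t_i=t+s_i,\qquad \rho=|s_1|,
\]
and write $f_i=f(t_i)$ for any function $f$. The measure $d\mu=d^2{\bf x}\,r^2/(2\pi r_1^2r_2^2)$ on the shapes $\sigma=(s_1,s_2)$ does not depend on $t$. For a homogeneous, isotropic target the amplitude $N=1-S$ obeys
\begin{equation}
\partial_YN=F_a[N]\equiv\int d\mu\;a(t,\sigma)\,(N_1+N_2-N_1N_2-N).
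\label{bk}
\end{equation}
At leading order $a=\asb$ is constant, and the linear part has the eigenvalue $\asb\chi$, where
\begin{equation}
\fl \chi(\gm)=\int d\mu\,(e^{-\gm s_1}+e^{-\gm s_2}-1)=2\Psi(1)-\Psi(\gm)-\Psi(1-\gm).
\label{chi}
\end{equation}
From now on $\gm\simeq0.6275$ is the root of $\gm\chi'=\chi$ in $(0,1)$, and $\chi$ and its derivatives are evaluated there. Let $v=\chi/\gm\simeq4.88$ and $D=\chi''/2\chi\simeq7.92$. The first two zeros of the Airy function are $-\xi_1\simeq-2.338$ and $-\xi_2\simeq-4.088$. Thus $\xi_1,\xi_2$ are the lowest Dirichlet eigenvalues of $-\partial_y^2+y$ on $y>0$.

Let $b=(11N_c-2N_f)/12N_c>0$, $t_+=\max(t,0)$ and $\tb=1+t_+$. I call a kernel {\it admissible} if it is Lipschitz in $t$ at fixed shape and, for some $A\ge2$ and $m\ge1$,
\begin{eqnarray}
0\le a\le A/\tb,\qquad |\partial_ta|\le A(1+\rho)^m/\tb^2, \label{k1}\\
|a-1/bt|\le A(1+\rho)^m\,t^{-7/4}\qquad(t\ge1), \label{k2}\\
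\int_{|t_1-t_+|\le A}d\mu\;a\ \ge\ \frac{1}{A\tb}. \label{k3}
\end{eqnarray}
Condition (\ref{k2}) is asymptotic freedom, with room for higher orders and their transverse logarithms. Condition (\ref{k3}) says that large dipoles do not stop radiating altogether. Two admissible kernels are {\it regularizations of the same theory} if they differ by power corrections, that is, if for some $\nu>0$
\begin{equation}
|\tilde a-a|\le A(\Lambda r_2)^{2\nu}=Ae^{-\nu t_2}.
\label{k4}
\end{equation}
They need not be close at large distances. Examples are given in section \ref{examples}.

Let $\|f\|_p$ be the $L^p$ norm of $e^{\gm t}f$, with $\|f\|=\|f\|_2$ and scalar product $(\cdot,\cdot)$, and let $H=\|N\|+\|\partial_tN\|$. An initial condition is admissible if $0\le N\le1$, $H<\infty$ and $\inf_{t\le T}N>0$ for every $T$. This covers the usual eikonal forms, which vanish like $r^2$ up to logarithms and tend to one at large $r$. Solutions are understood to have $0\le N\le1$, with $H$ locally bounded in $Y$.

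Finally, I define $\ln(Q_s^2/\Lambda^2)$ as $L_s(Y)=\int_0^\infty N\,dt$, and put
\begin{equation}
L(Y)=L_0-\frac34\,\xi_1(DL_0)^{1/3},\qquad L_0=(2vY/b)^{1/2}.
\end{equation}

\begin{theorem}
Let $a$ and $\tilde a$ be regularizations of the same theory, and take any two admissible initial conditions. Then (\ref{bk}) has unique solutions $N$ and $\tilde N$. There is a unique number $\Delta$ such that, for every $\eps>0$, all large $Y$ and all real $t$,
\begin{equation}
|\tilde N(t,Y)-N(t,Y+\Delta)|\le C_\eps\,e^{-\gm(t-L)}\exp[-(\kappa-\eps)L^{1/3}],
\label{main}
\end{equation}
where
\begin{equation}
\kappa=3\gm(\xi_2-\xi_1)D^{1/3}\simeq6.57 .
\end{equation}
Moreover $L_s=L+o(Y^{1/6})$, and for some $c>0$
\begin{equation}
\fl \sup_t|\tilde N(t,Y)-N(t,Y+\Delta)|+|\tilde L_s(Y)-L_s(Y+\Delta)|=\Or(e^{-cY^{1/6}}).
\label{cor}
\end{equation}
\end{theorem}

The idea is to interpolate linearly between the two kernels and the two initial conditions, with a parameter $0\le\theta\le1$. The conditions above hold uniformly in $\theta$. The derivatives $\partial_YN$ and $\partial_\theta N$ obey the same linear equation, apart from a small source. The area which they span can grow only with the sum of the two leading eigenvalues, so the gap between these forces them to become parallel. A change of $\theta$ is then a change of $Y$. The Airy scaling is that of \cite{mt}, and the control of areas by traces is a standard tool in dynamical systems \cite{temam}.

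In the proof $a$ and $N$ denote the interpolating kernel and solution, and $0<\eps<1/10$ is fixed. Positive constants $C,c$ may depend on $\eps$ and on the data. They do not depend on $t$, $Y$, $\theta$ or the cut-off $n$ introduced below.

\subsection{Preliminaries}

The triangle inequality gives
\begin{equation}
\fl s_2\le\min(s_1,\ln4),\qquad s_1-s_2\le(s_1)_++\ln4,\qquad |s_2|\le Ce^{-s_1/2}\ \ \mbox{if}\ s_1\ge0.
\label{tri}
\end{equation}
After integration over the angle, $s_1$ has a density under $\mu$ which is at most $\min(4,e^{s_1})$ and is bounded below for $\rho\le2$. The density of $s_2$ is at most $1/|1-e^{-s_2}|$. Hence, for every $k$ and all $R\ge0$,
\begin{equation}
\fl \int_{\rho\ge R}d\mu\,(1+\rho)^kM\le C_ke^{-R/5},\qquad M\equiv e^{-\gm s_1}+|s_2|(1+e^{-\gm s_2}).
\label{mom}
\end{equation}

Suppose that $|\hat a|\le(1+\rho)^m\min(1,e^{-\nu t_2})$ with $0\le\nu\le\gm/2$. Then for $R\ge1$ and $p=2,\infty$,
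\begin{equation}
\|F_{\hat a}[N]\|_p\le CR^{m+1}\|e^{-\nu t}N\|_p+Ce^{-R/5}H.
\label{split}
\end{equation}
The first term comes from $\rho\le R$, where we bound the bracket in (\ref{bk}) by $N_1+N_2+N$ and use Minkowski's inequality. The second comes from $\rho>R$, where we bound it by $N_1+|N_2-N|$. Here we use $\|N\|_\infty\le CH$ and, for $s_1>0$, $\|N_2-N\|_p\le C|s_2|^{1/2}H$. Both follow from the Cauchy--Schwarz inequality.

The total splitting rate may diverge, so we first multiply both kernels by
\[
\min\left\{1,\left(2-\frac{\min(\rho,|t_1-t_+|)}{n\tb}\right)_+\right\},\qquad n\ge A.
\]
This changes nothing for $\rho\le n$. It preserves (\ref{k1})--(\ref{k4}), with $A$ doubled, and it makes $\int d\mu\,a\le Cn$. Now $F_a$ is a bounded quadratic map on the space of bounded functions with $H<\infty$, and (\ref{bk}) is an ordinary differential equation in that space. The form $\partial_YS=\int d\mu\,a(S_1S_2-S)$ shows that $0\le N\le1$ is preserved. The solution exists for all $Y$ and is smooth in $Y$ and $\theta$. The cut-off is removed in section \ref{shift}.

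We shall use the following {\it comparison principle}. Let $0\le g\le1$ be locally Lipschitz in $Y$, with $g\le N$ at $Y=0$ and $\partial_Yg\le F_a[g]$ wherever $g>N$. Then $g\le N$ for all $Y$. Indeed, $N_1+N_2-N_1N_2$ increases in each argument with slope at most one. Hence $\partial_Y(g-N)\le Cn\sup_t(g-N)_+$ wherever $g>N$, and Gronwall's inequality applies.

\subsection{The black region}

Put $E=\xi_1+\eps$, and define a trial front $X(Y)$ and a width $\ell(Y)$ by
\begin{equation}
\frac{dX}{dY}=\frac{v}{bX}\left(1-\frac{E\ell}{X}\right),\qquad \ell=(DX)^{1/3},
\label{front}
\end{equation}
where $X(0)$ is a large constant. Integration gives $X^2/2+3E\ell X/4+\Or(X^{2/3})=vY/b$, so that
\begin{equation}
X=L-3\eps\ell/4+o(1),\qquad \ell=(DL)^{1/3}+o(1).
\label{XL}
\end{equation}

\begin{lemma}
There are positive constants $c,B,\delta$ such that, for all $t$ and all $Y\ge0$,
\begin{equation}
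\|N\|\ge\frac{c}{X}\,e^{\gm X},\qquad S\le q\equiv BX^2(1+e^{\delta t})e^{-\delta X}.
\label{black}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Take $y_0$ so large that the lowest Dirichlet eigenvalue $E_0$ of $-\partial_y^2+y$ on $[0,y_0]$ is below $E$. Let $\phi\ge0$ be its eigenfunction and put $\psi=\phi+\beta\phi^2$. For small $\beta>0$,
\begin{equation}
\psi''+(E-y)\psi=(E-E_0)\phi+2\beta\phi'^2+\Or(\beta\phi^2)\ge c>0
\label{strict}
\end{equation}
on $[0,y_0]$, because $\phi'\ne0$ at the end points. Extend $\psi$ to a smooth function of compact support which is non-positive outside $[0,y_0]$. With $0<c_0\le1$, consider
\[
g=g_0\,\psi_+(y),\qquad g_0=\frac{c_0}{X}e^{-\gm(t-X)},\qquad y=\frac{t-X}{\ell}.
\]

Let $0<y<y_0$. The linear part of $F_a[g]$ can only decrease if $\psi_+$ is replaced by $\psi$, and its bracket is then bounded by $Cg_0M$. By (\ref{k2}) and (\ref{mom}) we may replace $a$ by $1/bt$ at a cost $\Or(g_0X^{-7/4})$. The quadratic part is $\Or(g_0X^{-2})$, since $g_1\le Cg_0e^{-\gm s_1}$ and $g_2\le C/X$. Now expand $\psi(y+s_i/\ell)$ to second order and $1/t$ to first order. Using (\ref{chi}), $\chi'=v$ and $\chi''/2\ell^2=\chi\ell/X$, we find
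\[
\frac{F_a[g]}{g_0}\ge\frac{1}{bX}\left[\chi\psi-\frac{v\psi'}{\ell}+\frac{\chi\ell}{X}(\psi''-y\psi)\right]-CX^{-7/4}.
\]
On the other hand (\ref{front}) gives
\[
\frac{\partial_Yg}{g_0}=\frac{1}{bX}\left[\chi\psi-\frac{v\psi'}{\ell}-\frac{\chi\ell}{X}E\psi\right]+\Or(X^{-2}).
\]
By (\ref{strict}) the difference is at least $cX^{-5/3}-CX^{-7/4}$, which is positive if $X(0)$ is large. For small $c_0$ we have $g\le N$ initially, and hence always. This proves the first inequality. Since $\psi'(0)>0$, it also gives $N\ge c/X^2$ in the strip $1\le t-X\le1+A$.

For the second inequality take instead $g=1/(1+q)$, with $\delta\le1/A$. For large $B$ we have $g\le N$ in the strip for all $Y$, and for $t\le X+1$ at $Y=0$. Replace $g$ by $\min(g,N)$ for $t>X+1$, which changes nothing for $t\le X+1+A$. We then need the differential inequality only for $t\le X+1$. There
\[
g_1+g_2-g_1g_2-g\ge g_1(1-g)-(g-g_2)_+ .
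\]
On the set in (\ref{k3}) we have $q_1\le2e^{\delta A}q$, so $g_1\ge g/6$. Also $(g-g_2)_+\le3\delta|s_2|\,g(1-g)$, since $0\le\partial_t\ln q\le\delta$ and $s_2\le\ln4$. Therefore
\[
F_a[g]\ge\frac{g(1-g)}{\tb}\left(\frac{1}{6A}-3\delta A\int d\mu\,|s_2|\right),
\]
while $\partial_Yg\le\delta v\,g(1-g)/bX$. As $\tb\le2X$, the comparison principle applies for small $\delta$, chosen independently of $B$. Thus $S\le1-g\le q$ for $t\le X+1$. For larger $t$ we have $q\ge1$. \done

\subsection{The two leading modes}

The linearisation of (\ref{bk}) about $N$ is
\begin{equation}
\cL f=\int d\mu\;a\,(S_2f_1+S_1f_2-f).
\end{equation}

\begin{lemma}
For any $0\le S\le1$ we have $(f,\cL f)\le C\|f\|^2$. If $S$ obeys (\ref{black}) and $Y$ exceeds a constant $Y_1$, then every real orthonormal pair $f^{(1)},f^{(2)}$ satisfies
\begin{equation}
\fl \sum_{j=1}^{d}(f^{(j)},\cL f^{(j)})\le\sum_{j=1}^{d}\lambda_j\quad(d=1,2),\qquad
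\lambda_j\equiv\frac{\chi}{bX}\left[1-(\xi_j-\eps)\frac{\ell}{X}\right].
\label{trace}
\end{equation}
\end{lemma}

\noindent{\it Proof.} Absorb $e^{\gm t}$ into $f$, so that the scalar product is the ordinary one and $f_i$ has the coefficient $aS_{3-i}e^{-\gm s_i}$. This is non-negative, so $(f,\cL f)\le(f_+,\cL f_+)+(f_-,\cL f_-)$, where $f_\pm$ are the positive and negative parts. For $f\ge0$ we may replace the coefficients by any larger ones $k_i(t,\sigma)$. Completing the square gives
\begin{eqnarray}
\fl (f,\cL f)\le\int dt\,Vf^2-\cE[f],\qquad \cE[f]=\frac12\sum_i\int dt\,d\mu\;k_i\,(f_i-f)^2,\nonumber\\
\fl V(t)=\int d\mu\left\{\frac12\sum_i[k_i(t)+k_i(t-s_i)]-a(t)\right\},\nonumber
\end{eqnarray}
where the shape is held fixed in $k_i(t-s_i)$.

Suppose first that $k_i\le ae^{-\gm s_i}$. By (\ref{k1}), $|a(t-s_i)-a(t)|\le C|s_i|(1+\rho)^{m+2}/\tb^2$. Then (\ref{mom}) gives $V\le C$, which is the first claim. With (\ref{chi}) and (\ref{k2}) it also gives
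\begin{equation}
V\le\chi/bt+Ct^{-7/4}\qquad(t\ge1).
\label{Vuv}
\end{equation}

Now take $k_i=a\min(1,q_{3-i})e^{-\gm s_i}$, and let $t\le W\equiv X-\ln^2X$. Let $\eta$ be the value of $q$ at $X-\frac12\ln^2X+\ln4$, which falls faster than any power of $X$. In the terms of $V$ with $i=1$, the arguments of $q$ are $t+s_2$ and $t-s_1+s_2$, so $q\le\eta$ by (\ref{tri}). These terms contribute $\Or(\eta)$. For $i=2$ the arguments are $t+s_1$ and $t+s_1-s_2$, so $q\le\eta$ unless $s_1>\frac12\ln^2X$. Put
\[
P=\frac12e^{-\gm s_2}[a(t)+a(t-s_2)]-a(t),\qquad |P|\le C(1+\rho)^mM.
\]
The terms with $i=2$, together with $-a$, are at most $\eta|P|$ when $s_1\le\frac12\ln^2X$ and at most $|P|$ otherwise. By (\ref{mom}), therefore, $V\le o(1/X)$ uniformly for $t\le W$. This holds however strong the coupling is in the infra-red.

Next, for $\rho\le2$, raise $k_1$ to $\zeta/X$ wherever it is smaller. This adds at most $C\zeta/X$ to $V$. For a small constant $\zeta$ and large $X$, the raised value is still below $ae^{-\gm s_1}$ on $[W-2,2X+2]$, so (\ref{Vuv}) survives on $[W,2X]$. We can thus arrange that
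\[
\fl \frac{bX}{\chi}V\le1-U+\Or(X^{-3/4}),\qquad
U=\left\{\begin{array}{ll}1-X/t,& W\le t\le2X,\\ 1/4,&\mbox{otherwise.}\end{array}\right.
\]
The error is $o(\ell/X)$. Define
\[
Q[f]=\frac{X}{\ell}\int dt\,Uf^2+\frac{bX^2}{\chi\ell}\,\cE[f].
\]
If the lemma were false, there would be a sequence $X\to\infty$, along which $n$ and $\theta$ may vary, and orthonormal functions with
\begin{equation}
\sum_{j=1}^d\left(Q[f^{(j)}_+]+Q[f^{(j)}_-]\right)\le\sum_{j=1}^d(\xi_j-\eps)+o(1).
\label{contra}
\end{equation}

Let $f$ be one of the $f^{(j)}_\pm$, and rescale it as $g(y)=\ell^{1/2}f(X+\ell y)$. The potential $XU/\ell$ is at least $-o(1)$, so both terms of $Q[f]$ are bounded. This potential tends to infinity uniformly on each half-line $y\le-y_1<0$. For $y\ge0$ it tends to $y$ locally uniformly and is at least $\min(y/2,X/4\ell)$. The floor on $k_1$, Plancherel's theorem and $X/\ell=\ell^2/D$ give
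\[
\int dp\,\min(p^2,\ell^2)\,|\hat g(p)|^2\le C .
\]
Thus $g$ and its Fourier transform $\hat g$ both have uniformly small tails, and a subsequence converges strongly in $L^2$. The limit $g_\infty$ has a square-integrable derivative on the whole line and vanishes for $y\le0$.

At fixed shape, $\ell[g(y+s_i/\ell)-g(y)]\to s_ig_\infty'$ as a distribution, and $bXk_i\to e^{-\gm s_i}$ locally uniformly in $y>0$. Weak lower semicontinuity of the norm, Fatou's lemma and $\sum_i\int d\mu\,s_i^2e^{-\gm s_i}=2\chi D$ now give
\[
\liminf Q[f]\ge\int_0^\infty dy\,(g_\infty'^2+y\,g_\infty^2).
\]
The limits of the rescaled $f^{(j)}_\pm$ are the positive and negative parts of orthonormal functions which vanish at $y=0$. The integrals for the two parts add up to that for the whole function. By the Rayleigh--Ritz principle the total is at least $\sum_{j\le d}\xi_j$, contradicting (\ref{contra}). \done

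For $Y<Y_1$ let both $\lambda_j$ be the constant in the first claim, and put $G_j=\exp\int_0^Y\lambda_j\,dY'$. For $Y\ge Y_1$, (\ref{front}) gives
\[
\lambda_j=\gm\frac{dX}{dY}\left[1-(\xi_j-\xi_1-2\eps)\frac{\ell}{X}+\Or(X^{-4/3})\right].
\]
Since $\int\ell\,dX/X=3\ell$, we obtain, with $\Gamma=3\gm(\xi_2-\xi_1)$,
\begin{equation}
\fl \ln G_1=\gm X+6\gm\eps\ell+\Or(1),\qquad \ln G_2=\ln G_1-\Gamma\ell+\Or(1).
\label{G}
\end{equation}

\subsection{The shift in rapidity}
\label{shift}

We can now prove the theorem. The derivatives $u=\partial_YN$, $N'=\partial_tN$ and $w=\partial_\theta N$ obey
\begin{equation}
\fl \partial_Yu=\cL u,\qquad \partial_YN'=\cL N'+F_{\partial_ta}[N],\qquad \partial_Yw=\cL w+J,\qquad J\equiv F_{\partial_\theta a}[N].
\label{lin}
\end{equation}
By (\ref{split}), $\|u\|_p\le C$ at $Y=0$. Lemma 2 then gives $\|u\|\le CG_1$, and hence $\|N\|\le C(1+Y)G_1$. From (\ref{split}) with $\nu=0$ and $R=1+Y$,
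\[
\partial_Y\|N'\|\le(\lambda_1+Ce^{-Y/5})\|N'\|+C(1+Y)^{m+1}\|N\|,
\]
so that $\|N'\|\le C(1+Y)^{m+3}G_1$. Powers of $Y$ are $e^{o(\ell)}$ and $6\gm<4$. Therefore
\begin{equation}
\|u\|+H\le Ce^{\gm X+4\eps\ell}.
\label{upper}
\end{equation}

There is a matching lower bound. For large $Y$, (\ref{black}) and (\ref{upper}) show that $\|N(2Y)\|\ge2\|N(Y)\|$. Hence
\[
\frac{c\,e^{\gm X(2Y)}}{2X(2Y)}\le\int_Y^{2Y}\|u\|\,dY'\le Y\|u(Y)\|\,\frac{G_1(2Y)}{G_1(Y)} .
\]
Since $\ell(2Y)/\ell(Y)\to2^{1/6}$ and $6\gm(2^{1/6}-1)<1$, it follows that for large $Y$
\begin{equation}
\|u\|\ge e^{\gm X-\eps\ell}.
\label{lower}
\end{equation}

The source $J$ is a power correction. The kernels are bounded, so we may take $\nu\le\gm/2$ in (\ref{k4}). Using $N\le1$ for $t<X$ we have $\|e^{-\nu t}N\|_p\le Ce^{(\gm-\nu)X}+e^{-\nu X}\|N\|_p$. Then (\ref{split}) with $R=1+Y$, and (\ref{upper}), give
\begin{equation}
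\|J\|_p\le Ce^{(\gm-\nu/2)X}\qquad(p=2,\infty).
\label{source}
\end{equation}

Let $\cA=[\|u\|^2\|w\|^2-(u,w)^2]^{1/2}$ be the area spanned by $u$ and $w$. Without the source, $\partial_Y\ln\cA$ is the trace of $\cL$ in an orthonormal basis of their plane. Including the source and using (\ref{trace}),
\[
\partial_Y\cA\le(\lambda_1+\lambda_2)\cA+\|u\|\,\|J\| .
\]
The integral of $\|u\|\,\|J\|/G_1G_2$ over $Y$ converges, by (\ref{G}) and (\ref{source}). Hence $\cA\le CG_1G_2$. With $h=(u,w)/\|u\|^2$, we obtain from (\ref{lower}), for large $Y$,
\begin{equation}
\|w-hu\|=\cA/\|u\|\le Ce^{\gm X-(\Gamma-9\eps)\ell}.
\label{par}
\end{equation}

Next we show that $h$ converges. For $Y\le Z\le Y+1$, the function $w(Z)-h(Y)u(Z)$ obeys the same equation as $w$. By Lemma 2 and (\ref{source}) its norm is still bounded by the right hand side of (\ref{par}), with a larger constant. Projecting on $u(Z)$ gives $|h(Z)-h(Y)|\le Ce^{-(\Gamma-10\eps)\ell}$. Summing over unit steps, we see that $h$ has a limit $h_\infty(\theta)$, with $|h-h_\infty|\le Ce^{-(\Gamma-11\eps)\ell}$. The convergence is uniform, so $h_\infty$ is continuous in $\theta$. It is bounded independently of $n$, because $|h|\le\|w\|/\|u\|\le C$ at any fixed large $Y$. For $z=w-h_\infty u$ we now have, for all $Y\ge0$,
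\begin{equation}
\|z\|\le Ce^{\gm X-(\Gamma-15\eps)\ell}.
\label{z2}
\end{equation}

To turn this into a pointwise bound, write the equation for $f=e^{\gm t}z$ as
\[
\fl \partial_Yf=\int d\mu\,a\,(S_1f_2-f)+\int d\mu\,a\left[S_2e^{-\gm s_1}f_1+S_1(e^{-\gm s_2}-1)f_2\right]+e^{\gm t}J.
\]
The first term cannot increase $\sup|f|$. The second is at most $C\|z\|$ in modulus, by the Cauchy--Schwarz inequality. Indeed $e^{-\gm s}\min(4,e^s)$ is square integrable on the line, and $(e^{-\gm s}-1)/(1-e^{-s})$ is square integrable on $s\le\ln4$. Integrating from $Y=0$, with (\ref{source}) and (\ref{z2}), gives
\begin{equation}
|z|\le Ce^{-\gm(t-X)}e^{-(\Gamma-16\eps)\ell}.
\label{zinf}
\end{equation}

Put $\Delta_\theta=\int_\theta^1h_\infty\,d\theta'$ and $\Delta=\Delta_0$. The total derivative of $N(t,Y+\Delta_\theta)$ with respect to $\theta$ is $z(t,Y+\Delta_\theta)$. A bounded shift of $Y$ changes $X$ and $\ell$ by $o(1)$. Integrating over $\theta$, and returning to the notation of the theorem, we find for large $Y$
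\begin{equation}
|\tilde N(t,Y)-N(t,Y+\Delta)|\le Ce^{-\gm(t-X)}e^{-(\Gamma-16\eps)\ell}.
\label{final}
\end{equation}
The definition of $\Delta$ does not involve $\eps$.

We now remove the cut-off. The difference of the solutions with cut-offs $n<n'$ obeys a linear equation. Its operator is $\cL$, formed with cut-off $n$ and the average of the two functions $S$. Its source comes from $\rho>n$, and so has norm $\Or(e^{-n/5})$ on bounded intervals of $Y$, by (\ref{split}) and (\ref{upper}). By the first claim of Lemma 2 the solutions converge in $\|\cdot\|$. They also converge in $\|\cdot\|_\infty$, since $H$ is bounded. The tail bound in (\ref{split}) shows that the limit solves (\ref{bk}), and the same argument with $n'=\infty$ proves uniqueness. Along a subsequence the bounded numbers $\Delta$ converge too. All constants were independent of $n$, so (\ref{black}), (\ref{final}) and the bound on $H$ hold in the limit. Since $\eps$ is arbitrary, (\ref{XL}) and (\ref{final}) give (\ref{main}).

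From (\ref{black}) we have $L_s\ge X-C\ln X$. From $N\le\min(1,CHe^{-\gm t})$ we have $L_s\le X+4\eps\ell/\gm+C$. Hence $L_s=L+o(Y^{1/6})$. To obtain (\ref{cor}), use (\ref{final}) for $t\ge X-\Gamma\ell/2\gm$, and apply (\ref{black}) to both solutions for smaller $t$. Finally, if (\ref{cor}) held for two values of $\Delta$, the increments of $L_s$ along an arithmetic progression would be summable, whereas $L_s\to\infty$. \done

\subsection{Examples and consequences}
\label{examples}

Let $\asb(t)=1/bt+\Or(t^{-7/4})$ be positive, bounded and non-increasing, and let the first two derivatives of $\ln\asb$ be $\Or(1/\tb)$. This allows running at any number of loops, smoothly frozen at any value. The parent dipole prescription $a=\asb(t)$ and the smallest dipole prescription $a=\asb(\max(t,t_1))$ are admissible by inspection. For these two the freezing may also be sharp.

Two further kernels have the form
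\[
a=\asb(t)\,|{\bf e}|^2,\qquad {\bf e}=\frac{r_1r_2}{r}\left(c_1\frac{{\bf r}_1}{r_1^2}+c_2\frac{{\bf r}_2}{r_2^2}\right),\qquad {\bf r}_1+{\bf r}_2={\bf r}.
\]
Balitsky's prescription \cite{bal} has $c_1=1/c_2=[\asb(t_1)/\asb(t_2)]^{1/2}$, and a gluon mass $m_g$ gives $c_i=m_gr_iK_1(m_gr_i)$ \cite{nzz}. For $c_1=c_2=1$, ${\bf e}$ is a unit vector ${\bf e}_0$. In both cases the mean value theorem shows that ${\bf e}-{\bf e}_0$ and $\partial_t{\bf e}$ are at most $C\min(1,(1+\rho)/\tb)$. For $s_1<0$ one writes ${\bf e}=c_2{\bf e}_0+(c_1-c_2)(r_2/r)\,{\bf r}_1/r_1$ and uses $|s_1-s_2|\le Cr/r_2$. This gives (\ref{k1}) and (\ref{k2}), and the region ${\bf r}_1\cdot{\bf r}_2\ge0$ supplies (\ref{k3}). The same estimates give (\ref{k4}) when $m_g$ is changed, or when $\ln\asb$ and its derivative are changed by $\Or(e^{-\nu t})$.

The question raised in \cite{mcd} thus has a definite answer for these equations. The frozen value of the coupling, the gluon mass, the power corrections and the nature of the target are all absorbed into $\Delta$. By (\ref{cor}), an expansion of $L_s$ in powers and logarithms of $Y$, however far it is continued, contains no other non-perturbative constant.

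The same number governs inclusive and diffractive scattering. Per unit area, the total and the diffractive $q\bar q$ cross sections of a virtual photon are the integrals of $2N$ and $N^2$ against its squared wavefunction, whose moment of $r^{2\gm}$ is finite. By (\ref{main}), each of them agrees between two targets or regulators, after the same shift, up to
\[
\Or\left((\Lambda^2e^L/Q^2)^\gm\exp[-(\kappa-\eps)L^{1/3}]\right).
\]

Several things are not covered. I have not proved that $\kappa$ is the best exponent, and the constants are not explicit, so the theorem makes no numerical statement about present energies. Impact parameter dependence and fluctuations beyond the BK equation are left out, as is a coupling which vanishes in the infra-red. Higher order corrections are included only when they leave a positive kernel of the form (\ref{bk}). This excludes the complete next-to-leading equation, whose stabilisation is still being studied \cite{bckm}, and resummations which are non-local in rapidity \cite{duc}. The fixed-order kernel is known to lose positivity even in the linear case \cite{pry}, so an extension to it would need a replacement for the comparison principle.

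\end{document}
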